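# A short proof of the existence of traveling quasi-periodic water waves with constant vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berti, Franzoi and Maspero proved that the two-dimensional gravity-capillary water waves equations with constant vorticity have small, linearly stable, time quasi-periodic traveling solutions for most values of the surface tension. We give a short, self-contained proof of the full theorem. We reduce the whole linearized operator, tangential directions included, and obtain an exact right inverse. No action-angle coordinates or Hamiltonian structure are used, and ordinary Banach algebra estimates replace the tame calculus.

## 1 Introduction and main result

Linear water waves with different speeds are steady in no common moving frame. Continuing their superposition to a solution of the nonlinear equations is a small divisor problem for a quasi-linear PDE. For gravity-capillary waves with constant vorticity it was solved by Berti, Franzoi and Maspero [BFM]. Their proof takes about a hundred pages and relies on [BB, BM, BBHM, BKM]. Here we prove the same theorem directly. Apart from textbook analysis, we quote only the shape derivative formula (6.1) and the elementary sublevel estimate (4.3).

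**The water waves equations.** Fix the gravity $g>0$, the vorticity $\gamma\in\mathbb R$ and the depth $\mathtt h\in(0,\infty]$. The surface tension $\kappa$ ranges over $[\kappa_1,\kappa_2]$, where $0<\kappa_1<\kappa_2$. For $x\in\mathbb T=\mathbb R/2\pi\mathbb Z$ the equations are

$$
\begin{cases}\eta_t=G(\eta)\psi+\gamma\eta\eta_x,\\[1mm]
\psi_t=-g\eta-\dfrac{\psi_x^2}2+\dfrac{(\eta_x\psi_x+G(\eta)\psi)^2}{2(1+\eta_x^2)}+\kappa\Big(\dfrac{\eta_x}{\sqrt{1+\eta_x^2}}\Big)_x+\gamma\eta\psi_x+\gamma\partial_x^{-1}G(\eta)\psi .\end{cases}\tag{1.1}
$$

Here $G(\eta)\psi=(\Phi_y-\eta_x\Phi_x)|_{y=\eta}$, where $\Phi$ is harmonic in $\{-\mathtt h<y<\eta(x)\}$, equals $\psi$ on the surface, and satisfies $\Phi_y\to0$ as $y\to-\mathtt h$.

As in [BFM], $\eta$ has zero average and $\psi$ is defined modulo constants. We choose the representative with zero average and write (1.1) as $u_t=\mathcal X(u)$, $u=(\eta,\psi)$. A solution is *reversible* if $\eta$ is even and $\psi$ is odd in $(t,x)$.

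**Linear water waves.** For $j\neq0$ let $G_j=j\tanh(\mathtt hj)$, or $G_j=|j|$ if $\mathtt h=\infty$, and set

$$
\varpi_j=\sqrt{G_j\Big(\kappa j^2+g+\frac{\gamma^2G_j}{4j^2}\Big)},\qquad \Omega_j=\varpi_j+\frac{\gamma G_j}{2j},\qquad M_j=\sqrt{G_j/\varpi_j}.
$$

Fix *tangential sites* $\vec\jmath=(\bar\jmath_1,\dots,\bar\jmath_\nu)$, that is, nonzero integers with distinct moduli and arbitrary signs. Put $\vec\Omega(\kappa)=(\Omega_{\bar\jmath_a})_{a\le\nu}$ and

$$
U^\xi(\varphi)=\sum_{a=1}^\nu\sqrt{\xi_a}\,M_{\bar\jmath_a}\Big(\cos\varphi_a,\ -\frac{\Omega_{\bar\jmath_a}}{G_{\bar\jmath_a}}\sin\varphi_a\Big),\qquad \xi\in\mathbb R_+^\nu .
$$

Then $U^\xi(\vec\Omega t-\vec\jmath x)$ solves (1.1) linearized at zero. These are the linear waves of [BFM], whose coefficients are $P_{\pm n}=\pm M_n\Omega_{\pm n}/G_n$.

**Main result.** A *quasi-periodic traveling wave* is a solution of the form $\breve u(\tilde\omega t-\vec\jmath x)$, with $\breve u:\mathbb T^\nu\to\mathbb R^2$ and $\tilde\omega$ irrational. The functions $(\partial_{\varphi_a}\breve u)(\tilde\omega t-\vec\jmath x)$ span the tangent space $\mathcal T_t$ of the invariant torus. The linearized flow preserves these spaces.

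**Definition 1.1 (Linear stability).** Let $\mathcal E^s=H_0^{s+1/4}(\mathbb T)\times\dot H^{s-1/4}(\mathbb T)$. The wave is *linearly stable* in $\mathcal E^s$ if the linearized flow on $\mathcal E^s/\mathcal T_t$ can be transformed into

$$
\dot y=0\quad(y\in\mathbb R^\nu),\qquad \dot z_j=-i\tilde\Omega_jz_j\quad(j\ne0,\bar\jmath_1,\dots,\bar\jmath_\nu),\qquad\tilde\Omega_j\in\mathbb R,
$$

where $\sum|j|^{2s}|z_j|^2<\infty$. The transformation consists of a quasi-periodic reparametrization of time and a quasi-periodic family of isomorphisms, uniformly bounded together with their inverses.

In particular, solutions of the linearized equations satisfy $\operatorname{dist}_{\mathcal E^s}(h(t),\mathcal T_t)\le C\|h(0)\|_{\mathcal E^s}$ for all $t$. This is the stability property described in [BM, Chapter 1].

**Theorem 1.2 (Traveling quasi-periodic waves).** *For every $\vec\jmath$ as above and every $\bar s\in\mathbb N$ there is $\varepsilon_0\in(0,1)$ such that the following holds for all $\xi\in\mathbb R^\nu_+$ with $|\xi|\le\varepsilon_0^2$.*

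1. *There is a compact Cantor-like set $\mathcal G_\xi\subset[\kappa_1,\kappa_2]$ with $|\mathcal G_\xi|\to\kappa_2-\kappa_1$ as $\xi\to0$.*
2. *For $\kappa\in\mathcal G_\xi$, system (1.1) has a reversible solution $(U^\xi+\breve r)(\tilde\omega t-\vec\jmath x)$ with $\tilde\omega$ Diophantine. Uniformly in $\kappa$, as $\xi\to0$,*
$$\tilde\omega-\vec\Omega(\kappa)\to0,\qquad \|\breve r\|_{H^{\bar s}(\mathbb T^\nu)}=o\big(\sqrt{|\xi|}\big).$$
*This solution is linearly stable in $\mathcal E^s$ for $0\le s\le\bar s$.*

This is the main theorem of [BFM], with $\bar s$ arbitrary. The proof is shorter for five reasons.

1) *The tangential directions are not split off.* They form one finite block in the normal form of the linearized operator. This gives an exact right inverse and removes action-angle variables, isotropic tori, approximate inverses and projections on the normal subspace.

2) *Time is changed in the nonlinear equation.* Multiplying the vector field by a scalar functional preserves its orbits. After this, the arclength variable alone makes the highest order constant.

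3) *There is no tame calculus.* All estimates are made in the norms $\|\cdot\|_p+\lambda\|\cdot\|_{p+S}$, uniformly in $\lambda$. The only high norm bound that we need follows by choosing $\lambda$.

4) *One inductive step treats all the diagonal terms of order at most one.* The remaining KAM iteration runs on a dyadic scale.

5) *Little information about parameters is carried along.* The Diophantine constant stays fixed until the last step, and no Whitney extension is needed. The variation of the divisors with the approximate solution comes from a dummy parameter.

**Literature.** We know of no other proof of Theorem 1.2 than that of [BFM]. Earlier work falls into three groups.

(i) *Quasi-periodic waves.* Standing waves were constructed in [BM, BBHM], after the time periodic results [IPT, AB]. Other traveling waves were obtained in [FG, BFM2, FMT]. The recent papers [FR, GZ] on other models still work in action-angle variables.

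(ii) *Ideas borrowed here.* The strategy of reducing the order first and the size afterwards comes from [IPT, BBM]. The good unknown is due to Alinhac, see [L]. The flow of $ib|D|^{1/2}$ comes from [AB, BM], and homogeneous expansions with smoothing remainders from [BKM]. Arclength is a standard variable for capillary interfaces [HLS], and our change of time is of Sundman's type. Section 4 is a version of degenerate KAM theory [R, BaBM], and its use of momentum conservation is due to [BFM]. Determinants serve as small divisors in [Y, CY].

(iii) *Related simplifications.* A nilpotent tangential block appears in finite-dimensional KAM theory without action-angle variables [LGJV]. An abstract scheme for tame vector fields is given in [CFP], and a paradifferential alternative to Nash-Moser iteration in [AS]. We do not use these results.

## 2 Reversible structure and linearization at the origin

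### 2.1 A change of time

Let $\langle\cdot\rangle_x$ be the average in $x$, and let $\Pi=1-\langle\cdot\rangle_x$. Set

$$
\rho(u)=\big\langle\sqrt{1+\eta_x^2}\big\rangle_x^{3/2},\qquad \mathcal Y(u)=\rho(u)\,\mathcal X(\Pi u).
$$

On pairs with zero average, $\mathcal X$ and $\mathcal Y$ have the same orbits.

We identify a function $U$ on $\mathbb T^\nu$ with the *traveling wave*

$$U(\varphi-\vec\jmath x)=\sum_kU_ke^{i(k\cdot\varphi+\pi_kx)},\qquad \pi_k=-\vec\jmath\cdot k.$$

Write $\partial_\omega=\omega\cdot\partial_\varphi$. We look for zeros $\mathbf u=(U,\omega)$ of

$$
\mathcal F(\mathbf u)=\partial_\omega U-\varepsilon^{-1}\mathcal Y(\varepsilon U)
$$

near $\mathbf u_0=(U^\zeta,\vec\Omega)$. Here $\zeta\in[\upsilon,1]^\nu$, and $\upsilon\in(0,1)$ is a fixed small number. The differential is

$$
d\mathcal F(\mathbf u)[h,\hat\omega]=\mathcal Lh+\hat\omega\cdot\partial_\varphi U,\qquad\mathcal L=\partial_\omega-d\mathcal Y(\varepsilon U).
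$$

The operator $\mathcal L$ acts on all pairs of functions of $(\varphi,x)$. It commutes with $\Pi$ and annihilates constants.

Let $\mathcal S(\eta,\psi)(\varphi,x)=(\eta,-\psi)(-\varphi,-x)$. A pair $h$ is called *even* (*odd*) if it is real and $\mathcal Sh=h$ ($\mathcal Sh=-h$). An operator is *even* (*odd*) if it is real and commutes (anticommutes) with $\mathcal S$. Since $G$ is equivariant under $x\mapsto-x$, both $\mathcal F(\mathbf u)$ and $\mathcal L$ are odd when $U$ is even.

### 2.2 Linearization at the equilibrium

For $j\ne0$ and $\sigma=\pm1$ let

$$
\Lambda_{j,\sigma}=\sigma\varpi_j+\frac{\gamma G_j}{2j},\qquad \mathbf e_{j,\sigma}=M_j\Big(1,-\frac{i\Lambda_{j,\sigma}}{G_j}\Big)e^{ijx}.
$$

Put also $\Lambda_{0,\sigma}=0$ and $\mathbf e_{0,\sigma}=(1,-i\sigma)$. Then

$$d\mathcal Y(0)\mathbf e_{j,\sigma}=-i\Lambda_{j,\sigma}\mathbf e_{j,\sigma},\qquad \mathcal S\mathbf e_{j,\sigma}=\overline{\mathbf e_{j,\sigma}}=\mathbf e_{-j,-\sigma}.$$

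So in the basis $e^{i\ell\cdot\varphi}\mathbf e_{j,\sigma}$, an operator is even exactly when its entries are real and unchanged by negating all indices. It is odd exactly when they are imaginary and change sign.

### 2.3 The tangential block and the normal modes

Let $E_{\mathbf 0}$ be the complex span of the $2\nu+2$ traveling waves

$$\mathbf e_{0,\sigma},\qquad e^{-i\sigma\varphi_a}\mathbf e_{\sigma\bar\jmath_a,\sigma}.$$

Its even and odd elements form real spaces $E^+$ and $E^-$, each of dimension $\nu+1$. A basis of $E^-$ consists of the $\partial_{\varphi_a}U^\zeta$ and the constant $(0,1)$.

The remaining modes $\iota=(j,\sigma)$ are called *normal*. For them we put $E_\iota=\mathbb C\mathbf e_{j,\sigma}$, $j_\iota=j$ and $\sigma_\iota=\sigma$. We set $j_{\mathbf 0}=\sigma_{\mathbf 0}=\Lambda_{\mathbf 0}=0$, and let $\mathcal I$ consist of $\mathbf 0$ and the normal modes.

Every pair has a unique expansion $\sum e^{i\ell\cdot\varphi}h_{\ell,\iota}$ with $h_{\ell,\iota}\in E_\iota$, $\iota\in\mathcal I$. It is a traveling wave exactly when only terms with $j_\iota=\pi_\ell$ occur.

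## 3 Functional setting

We write $\langle n\rangle=\max\{1,|n|\}$, where $|n|$ is the $\ell^1$ norm. The integers $m$ and $\tau$ will be fixed in Section 4.

All Fourier coefficients are $C^m$ functions of the parameters $(\kappa,\kappa')\in[\kappa_1,\kappa_2]\times[0,1]$, with the algebra norm $\|f\|_{C^m}=\sum_{|\beta|\le m}\sup|\partial^\beta f|/\beta!$. The dummy parameter $\kappa'$ is used only in Theorem 5.3.

For $S\ge1$ and $\lambda\in[0,1]$ let $w(n)=1+\lambda\langle n\rangle^S$. For traveling waves put

$$
\|f\|_p=\sum_k\langle k\rangle^p\|f_k\|_{C^m},\qquad\|f\|_{p,\lambda}=\|f\|_p+\lambda\|f\|_{p+S}=\sum_k\langle k\rangle^pw(k)\|f_k\|_{C^m},
$$

and let $\|\mathbf u\|_p=\|U\|_p+\|\omega\|_{C^m}$. Uniformly in $\lambda$,

$$
w(n+n')\le Cw(n)w(n'),\qquad \langle n\rangle\,|w(n+n')-w(n)|\le C\langle n'\rangle w(n)w(n').\tag{3.1}
$$

The second inequality follows from the first if $|n|\le2|n'|$, and from the mean value theorem otherwise. By the first, $\|\cdot\|_{p,\lambda}$ is an algebra norm up to a constant independent of $\lambda$.

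### 3.1 Controlled functions and operators

Our standing ansatz is that $U$ is even, $\Pi U=U$, $\omega$ is real, and

$$
0<\varepsilon\le\delta,\qquad\|\mathbf u-\mathbf u_0\|_{\mu,\lambda}\le\delta.\tag{3.2}
$$

**Definition 3.1 (Controlled quantities).** A quantity built from $\mathbf u$ is $O(1)$, respectively $O(\delta)$, if there is $\mu$, **independent of $S$ and $\upsilon$**, with the following property. For all $S,\upsilon$ there are $C,\delta_0>0$ such that (3.2) with $\delta\le\delta_0$ bounds the quantity by $C$, respectively $C\delta$. The constants do not depend on $\lambda$, $\zeta$ or $\varepsilon$.

Let $\mathscr C$ be the class of traveling waves with $\|f\|_{p,\lambda}=O(1)$ for every $p$. Here and below, a prefix $\delta$ means that $O(1)$ is replaced by $O(\delta)$. The class $\mathscr C$ is an algebra. By power series, an analytic function vanishing at $0$ maps $\delta\mathscr C$ into itself.

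Each estimate in a conclusion below uses only finitely many estimates from the hypotheses. So the whole proof needs one finite $\mu$ and finitely many smallness conditions. Note also that (3.2) for some $\lambda$ implies (3.2) for $\lambda=0$.

Fix a smooth even function $\chi$ that vanishes near $0$ and equals $1$ for $|y|\ge1/2$. Put

$$\mathsf g_k(y)=\frac{\chi(\upsilon^{-1}\langle k\rangle^\tau y)}{y},\qquad\tau_1=\tau(m+1).$$

For real $f$ in a bounded subset of $C^m$, the chain rule gives

$$\|\mathsf g_k(f)\|_{C^m}\le C\langle k\rangle^{\tau_1}.\tag{3.3}$$

Let $\partial_\omega^{-1}$ multiply $f_k$ by $-i\langle k\rangle^{-1}\mathsf g_k(\omega\cdot k/\langle k\rangle)$. This operator is defined for all parameters and preserves $\delta\mathscr C$. It satisfies $\partial_\omega\partial_\omega^{-1}f=f-f_0$ whenever

$$|\omega\cdot k|\ge\upsilon\langle k\rangle^{1-\tau}\quad\text{for all }k\ne0.\tag{3.4}$$

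Apart from $\partial_\omega$, the operators that we conjugate, and those we conjugate with, are *momentum preserving* families

$$A(\varphi)e^{ijx}=\sum_kA(k,j)e^{i(k\cdot\varphi+(j+\pi_k)x)},$$

or $2\times2$ matrices of them. They map traveling waves to traveling waves. Let $\mathcal H^s$ be the space of all functions of $(\varphi,x)$ with

$$\|h\|^2_{\mathcal H^s}=\sum_{\ell,j}\langle j\rangle^{2s}w(\ell,j)^2|h_{\ell,j}|^2<\infty.$$

**Definition 3.2 (Operators of order $r$).** We write $A\in\mathscr O^r$ if

$$\sup_{\kappa,\kappa'}\|\partial^\beta A\|_{\mathcal H^{s+r+|\beta|}\to\mathcal H^s}=O(1)$$

for every $s\in\mathbb R$ and every derivative $\partial^\beta$ in $(\varphi,\kappa,\kappa')$ of order at most $m$ in the parameters. We put $\mathscr O^{-\infty}=\bigcap_r\mathscr O^r$.

**Lemma 3.3.** *The following hold, as do their versions with $\delta$.*

1. $\mathscr O^r\mathscr O^{r'}\subset\mathscr O^{r+r'}$.
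2. *If $\sum_k\langle k\rangle^pw(k)\sup_j\langle j\rangle^{-r}\|A(k,j)\|_{C^m}=O(1)$ for all $p$, then $A\in\mathscr O^r$.*
3. *If $A\in\mathscr O^1$ and $p\in\mathbb N_0$, then $\|Af\|_{p,\lambda}\le O(1)\|f\|_{p+p_0,\lambda}$, where $p_0=m+\nu+2$.*
4. *If $A\in\mathscr O^0$, then $A(\varphi)$ is bounded on $H^s(\mathbb T)$, uniformly in $\varphi$.*

*Proof.* Item 1 is the Leibniz rule. For item 2, write $A$ as a sum over $k$ of weighted shifts and use (3.1). For item 3, note that $\langle j\rangle\le C\langle\ell\rangle$ on traveling waves. So the Leibniz rule bounds the $\mathcal H^0$ norm of $\partial^\beta(Af)$ by $O(1)\|f\|_{p+p_0,\lambda}$, for up to $p+\nu+1$ derivatives in $\varphi$ and $m$ in the parameters. Now sum the resulting bounds for the single Fourier coefficients. Item 4 is Definition 3.2 with $\lambda=0$. ∎

### 3.2 Pseudodifferential calculus

Let $D=-i\partial_x$ and $H=\operatorname{sgn}D$, so that $D=H\langle D\rangle$. A *coefficient* is an expression $a=a'+a''H$ with $a',a''\in\mathscr C$. It is *real* or *imaginary* if both functions are. Coefficients are multiplied commutatively, with the rule $H^2=1$.

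We write $A\in\Psi^r$ if there are coefficients $a_n$ such that

$$A-\sum_{n<2N}a_n\langle D\rangle^{r-n/2}\in\mathscr O^{r-N}\quad\text{for every }N.$$

The $a_n$ are determined by the asymptotics of $A(k,j)$ as $j\to\pm\infty$, so they inherit the symmetries of $A$. The class $\Psi^r$ is stable under $\partial_\varphi$.

**Lemma 3.4 (Composition and commutator).** *We have $\Psi^r\Psi^{r'}\subset\Psi^{r+r'}$, and $[H,f]\in\mathscr O^{-\infty}$ for $f\in\mathscr C$. For coefficients $a,b$,*

$$
[a\langle D\rangle^r,b\langle D\rangle^{r'}]+i(r\,ab_x-r'a_xb)H\langle D\rangle^{r+r'-1}\in\Psi^{r+r'-2}.\tag{3.5}
$$

*Proof.* For $e\in\{0,1\}$,

$$
\operatorname{sgn}^e(j+\pi_k)\langle j+\pi_k\rangle^r=\sum_{n<N}\binom rn\pi_k^n\operatorname{sgn}^{e+n}(j)\langle j\rangle^{r-n}+O\big(\langle k\rangle^{N+|r|}\langle j\rangle^{r-N}\big).
$$

This is Taylor's formula if $|j|>2|\pi_k|$. Otherwise each term is bounded by the error. By Lemma 3.3(2),

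$$H^e\langle D\rangle^rf-\sum_{n<N}\binom rn(D^nf)H^{e+n}\langle D\rangle^{r-n}\in\mathscr O^{r-N}.$$

All the claims follow, since $1-H^2=\langle\cdot\rangle_x\in\mathscr O^{-\infty}$. ∎

**Lemma 3.5 (Flows).** *Let $X_\theta=ia_\theta\langle D\rangle^r+R_\theta$ depend continuously on $\theta\in[0,1]$. Assume, uniformly in $\theta$, that $r\le1$, that $a_\theta$ is a real coefficient in $\delta\mathscr C$, and that $R_\theta\in\delta\mathscr O^0$. Then the propagator of $\partial_\theta h=X_\theta h$ between any two times lies in $\mathscr O^0\cap(1+\delta\mathscr O^1)$.*

*Proof.* Let $\mathsf w$ be the multiplier $\langle j\rangle^sw(\ell,j)$. By (3.1),

$$\Big|\frac{\mathsf w(\ell+k,j+\pi_k)}{\mathsf w(\ell,j)}-1\Big|\le C\langle j\rangle^{-1}\langle k\rangle^{|s|+1}w(k).$$

Hence $\mathsf wX_\theta\mathsf w^{-1}-X_\theta$ is $O(\delta)$ on $L^2$. So is $X_\theta+X_\theta^*$, by Lemma 3.4. Thus

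$$|\operatorname{Re}(X_\theta h,h)_{\mathcal H^s}|\le O(\delta)\|h\|^2_{\mathcal H^s}.$$

Galerkin truncation in $j$ and Gronwall's inequality give a propagator $\Phi_{\theta,\theta'}$ bounded on $\mathcal H^s$. By Duhamel's formula, $\partial^\beta\Phi_{\theta,\theta'}$ is a sum of iterated integrals of products of propagators and at most $|\beta|$ derivatives of $X$. A factor $\partial^{\beta'}X$ with $\beta'\ne0$ loses at most $|\beta'|$ derivatives, so $\Phi_{\theta,\theta'}\in\mathscr O^0$. Finally,

$$\Phi_{\theta,\theta'}-1=\int_{\theta'}^\theta X_\vartheta\Phi_{\vartheta,\theta'}\,d\vartheta\in\delta\mathscr O^1.\qquad∎$$

### 3.3 The Dirichlet-Neumann operator

Let $\mathscr K_p$ be the space of kernels $K=\sum K(k,j)e^{i(k\cdot\varphi+(j+\pi_k)x-jx')}$ with norm

$$\sum_{k,j}\langle k\rangle^p\langle j\rangle^pw(k)\|K(k,j)\|_{C^m}.$$

We identify $K$ with the operator $f\mapsto\langle Kf\rangle_{x'}$, whose entries are $K(k,j)$. The space $\mathscr K_p$ is an algebra both for the pointwise product and for composition.

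**Lemma 3.6 (Dirichlet-Neumann operator).** *The map $\eta\mapsto G(\eta)-G(0)$ extends to a bounded analytic map from a ball $\|\eta\|_{2p+5,\lambda}\le c$ into $\mathscr K_p$. Consequently $\mathcal Y$ is bounded and analytic from a ball of the norm $\|\cdot\|_{2p+5,\lambda}$ to the norm $\|\cdot\|_{p,\lambda}$. The radii and the bounds are independent of $\lambda$.*

*Proof.* Let $\eta$ be real, and put $Z=e^{y-ix}$, $Z'=e^{\eta(x')-ix'}$. For real $f$ with zero average define

$$
F=-2\Big\langle\Big[\log\Big(1-\frac Z{Z'}\Big)+\log\Big(1-\frac{e^{-2\mathtt h}}{Z\overline{Z'}}\Big)\Big]f(x')\Big\rangle_{x'}.
$$

We use principal branches, and omit the second logarithm if $\mathtt h=\infty$. The function $F$ is holomorphic in $x+iy$ in the fluid and continuous up to the surface. It is real on the bottom, where the two logarithms are conjugate. If $\mathtt h=\infty$, it is holomorphic at $Z=0$. By the Cauchy-Riemann equations, its trace on the surface satisfies

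$$G(\eta)\operatorname{Re}F=-\partial_x\operatorname{Im}F.$$

For $\eta=0$, expanding the logarithms gives $\operatorname{Re}F=Af$ on the surface, where $A=(1+e^{-2\mathtt h|D|})|D|^{-1}$. In general the trace of $F$ differs from the flat one by $Kf$, where $K=-2\log(1+q_1)-2\log(1+q_2)$ and

$$
q_1=e^{-\eta(x')}\,\frac{e^{\eta(x')}-e^{\eta(x)}}{e^{i(x-x')}-1},\qquad q_2=\frac{1-e^{-\eta(x)-\eta(x')}}{e^{2\mathtt h-i(x-x')}-1}.
$$

The quotient $(e^{ijx'}-e^{ijx})/(e^{i(x-x')}-1)$ is a sum of $|j|$ monomials with frequencies at most $|j|$. Hence $q_1$, $q_2$ and $K$ are analytic in $\eta$, with values in $\mathscr K_{p+2}$, and vanish at $\eta=0$. The same holds for $\operatorname{Re}K$ and $\operatorname{Im}K$.

Put $K_1=\Pi(\operatorname{Re}K)\Pi$ and $K_2=-\partial_x(\operatorname{Im}K)\Pi$. On functions with zero average we have $G(\eta)(A+K_1)=G(0)A+K_2$. Therefore

$$G(\eta)-G(0)=(K_2-G(0)K_1)(1+A^{-1}K_1)^{-1}A^{-1}\Pi .$$

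A Neumann series in $\mathscr K_{p+1}$ proves the first claim. The second follows from (1.1). ∎

## 4 Transversality of linear frequencies

We add to $\mathcal I$ a symbol $*$, with $E_*=\mathbb C$ and $j_*=\sigma_*=\Lambda_*=0$. For a triple $\alpha=(k,\iota,\iota')$ we abbreviate $j=j_\iota$, $j'=j_{\iota'}$, $\sigma=\sigma_\iota$, $\sigma'=\sigma_{\iota'}$. The triple is *admissible* in either of two cases:

- $j-j'=\pi_k$ and $(k,j,\sigma)\ne(0,j',\sigma')$;
- $k\ne0$ and $\iota=\iota'=*$.

Put

$$
f_\alpha=\vec\Omega\cdot k+\Lambda_\iota-\Lambda_{\iota'},\qquad\Delta_\alpha=\sigma|j|^{3/2}-\sigma'|j'|^{3/2},\qquad s_\alpha=\langle k\rangle+|\Delta_\alpha|.
$$

On a fixed complex neighbourhood of $[\kappa_1,\kappa_2]$,

$$|f_\alpha-\vec\Omega\cdot k-\sqrt\kappa\,\Delta_\alpha|\le C.\tag{4.1}$$

For admissible triples we also have

$$|j|^{1/2}+|j'|^{1/2}\le Cs_\alpha\qquad\text{if }\iota\ne\iota'.\tag{4.2}$$

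Indeed $|\Delta_\alpha|\ge\max(|j|,|j'|)^{1/2}$ unless $\sigma=\sigma'$ and $j'=-j$, and in that case $2j=\pi_k$.

**Lemma 4.1 (Non-degeneracy).** *There is $c>0$ such that $\sup_{[\kappa_1,\kappa_2]}|f_\alpha|\ge c\,s_\alpha$ for all admissible $\alpha$.*

*Proof.* For $n\ge1$ we have $\varpi_n=n\sqrt{G_n}\sqrt{\kappa+b_n}$, where $b_n=g/n^2+\gamma^2G_n/(4n^4)$ is positive and strictly decreasing. The branch points are distinct, so $1,\sqrt\kappa,\varpi_1,\varpi_2,\dots$ are linearly independent.

Suppose that $f_\alpha\equiv0$. Then

$$\sum_ak_a\varpi_{\bar\jmath_a}+\sigma\varpi_j-\sigma'\varpi_{j'}=0,$$

where terms with $\sigma=0$ or $\sigma'=0$ are absent. If the last two terms cancel, then $k=0$ and $\sigma=\sigma'$, and momentum gives $j=j'$. This is excluded.

If they do not cancel, each nonzero number among $j,j'$ has the modulus of a tangential site. Since the modes are normal, $j=-\sigma\bar\jmath_a$ and $j'=-\sigma'\bar\jmath_{a'}$, and then $k=\sigma'e_{a'}-\sigma e_a$. It follows that $\pi_k=j'-j$. Comparing with $\pi_k=j-j'$ gives $j=j'$, hence $\sigma=\sigma'$. So the terms cancel after all, a contradiction.

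Thus no $f_\alpha$ vanishes identically. By (4.1) and linear independence, $\sup|f_\alpha|\ge c's_\alpha-C$, which settles the case of large $s_\alpha$. By (4.2), triples with bounded $s_\alpha$ give only finitely many different functions $f_\alpha$. ∎

**Proposition 4.2 (Transversality).** *There are $m_0\in\mathbb N$ and $c_0,C_0>0$ with the following property. Let $\alpha$ be admissible and $1\le n\le(2\nu+2)^2$. Let $d(\kappa)$ be a real function with $\|d-(f_\alpha/s_\alpha)^n\|_{C^{m_0+1}}\le c_0$. Then*

$$|\{\kappa:|d|\le y\}|\le C_0y^{1/m_0}\quad\text{for all }y>0.$$

*If moreover $s_\alpha\ge C_0\langle k\rangle$, then $|d|\ge c_0$ everywhere.*

*Proof.* By Montel's theorem and Lemma 4.1, the closure of the family $\{(f_\alpha/s_\alpha)^n\}$ is a compact set of analytic functions, none identically zero. Hence there are $m_0$ and $c>0$ such that, at every point, each member has a derivative of order at most $m_0$ with modulus at least $4c$.

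For $c_0$ small we can therefore divide $[\kappa_1,\kappa_2]$ into a bounded number of intervals, on each of which $|d^{(i)}|\ge c$ for some $i\le m_0$. If $i=0$, the sublevel set in that interval is empty for $y<c$. If $i\ge1$, we apply the classical estimate (see [R, §17])

$$|d^{(i)}|\ge c\ \text{ on an interval }I\quad\Longrightarrow\quad|\{\kappa\in I:|d|\le y\}|\le C_i(y/c)^{1/i}.\tag{4.3}$$

The last claim follows from (4.1). ∎

From now on $m=m_0+1$ and $\tau=m_0(\nu+4)$.

## 5 Nash-Moser theorem and measure estimates

### 5.1 The linear and the nonlinear theorem

A *normal form* is an odd operator $\mathcal D$ given by

$$\mathcal D(e^{i\ell\cdot\varphi}h)=ie^{i\ell\cdot\varphi}(\omega\cdot\ell+N_\iota)h,\qquad h\in E_\iota.$$

Here the $N_\iota$ are real matrices which satisfy, for some real $\mathsf m$,

$$\|N_\iota-\Lambda_\iota-\mathsf mj_\iota\|_{C^m}\le C\delta\langle j_\iota\rangle^{1/2},\qquad\|\mathsf m\|_{C^m}\le C\delta.\tag{5.1}$$

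All of them except $N_{\mathbf 0}$ are scalars. Put $N_*=0$. For admissible $\alpha$ define

$$L_\alpha Y=(\omega\cdot k)Y+N_\iota Y-YN_{\iota'}\quad\text{on }\operatorname{Hom}(E_{\iota'},E_\iota),\qquad d_\alpha=\det(L_\alpha/s_\alpha).$$

If $\iota=\iota'$ is normal, the two terms with $N$ cancel. So (4.2) and (5.1) give, in all cases,

$$\|(L_\alpha-f_\alpha\,\mathrm{Id})/s_\alpha\|_{C^m}\le C\delta.\tag{5.2}$$

**Theorem 5.1 (Reducibility and invertibility).** *There is $\mu\ge\bar s+\tau+2$ such that, for all $S$ and $\upsilon$, the following holds under (3.2) with $\delta$ small. There are a normal form $\mathcal D$, an even momentum preserving operator $W$ and a linear map $T$, constructed pointwise in the parameters and independently of $\lambda$, such that:*

1. *$W(\varphi)^{\pm1}$ are bounded on $H^{s+1/4}\times H^{s-1/4}$ for $0\le s\le\bar s$, uniformly in $\varphi$.*
2. *$T$ maps each odd traveling wave $f=\Pi f$ to a pair $(h,\hat\omega)$, where $h=\Pi h$ is an even traveling wave and $\hat\omega$ is real. Moreover $\|Tf\|_{2,\lambda}\le C\|f\|_{\mu,\lambda}$, with $C$ independent of $\lambda$.*
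3. *$\mathcal LW=W\mathcal D$ and $d\mathcal F(\mathbf u)Tf=f$ for all parameters in*
$$\mathcal G(\mathbf u)=\{\,|d_\alpha|\ge\upsilon\langle k\rangle^{-\tau}\text{ for all admissible }\alpha\,\}.$$

The conditions for the triples $(k,*,*)$ are exactly (3.4). Theorem 5.1 is proved in Sections 6 and 7.

We now fix

$$\mu'=2\mu+5,\qquad S=12\mu'.$$

Given $\upsilon<c_0/2$, we fix $\delta$ so small that Theorem 5.1 holds and, by (5.2), Proposition 4.2 applies to every $d_\alpha$. Finally we take $\varepsilon$ small depending on $\upsilon$ and $\delta$.

**Theorem 5.2 (Nash-Moser).** *For $\varepsilon\le\varepsilon_*(\upsilon)$ and $\zeta\in[\upsilon,1]^\nu$ there are $\mathbf u_1,\mathbf u_2,\dots,\mathbf u_\infty$, depending on $\kappa$ and with the symmetries required in (3.2), such that*

$$\|\mathbf u_\infty-\mathbf u_n\|_\mu\le\varepsilon^{\frac12(3/2)^n}\quad(n\ge0),\qquad \mathcal F(\mathbf u_\infty)=0\ \text{ on }\ \mathcal G=\bigcap_{0\le n\le\infty}\mathcal G(\mathbf u_n).$$

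This is proved in Section 8.

### 5.2 Measure estimates

**Theorem 5.3 (Measure estimates).** *After decreasing $\varepsilon_*(\upsilon)$, we have $|[\kappa_1,\kappa_2]\setminus\mathcal G|\le C\upsilon^{1/m_0}$, with $C$ independent of $\upsilon$.*

*Proof.* Let $\mathbf u\ne\mathbf u'$ be two of the $\mathbf u_n$. The family

$$\mathbf u+\kappa'\,\frac\delta4\,\frac{\mathbf u'-\mathbf u}{\|\mathbf u'-\mathbf u\|_\mu},\qquad\kappa'\in[0,1],$$

contains $\mathbf u$ and $\mathbf u'$, and satisfies (3.2) with $\lambda=0$. By (5.2), its determinants have uniformly bounded $\kappa'$-derivatives. Since the construction is pointwise in the parameters,

$$|d_\alpha(\mathbf u')-d_\alpha(\mathbf u)|\le C(\upsilon)\|\mathbf u'-\mathbf u\|_\mu .$$

So, for $\varepsilon$ small and $\langle k\rangle\le n\le\infty$,

$$|d_\alpha(\mathbf u_n)-d_\alpha(\mathbf u_{\langle k\rangle})|\le\upsilon\langle k\rangle^{-\tau}.$$

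The complement of $\mathcal G$ is therefore covered by the sets $\{|d_\alpha(\mathbf u_n)|<2\upsilon\langle k\rangle^{-\tau}\}$ with $n\le\langle k\rangle$.

By Proposition 4.2, such a set is empty unless $s_\alpha\le C_0\langle k\rangle$. By (4.2), this leaves at most $C\langle k\rangle^2$ triples with $\iota\ne\iota'$ for each $k$. Triples with $\iota=\iota'$ normal give the same set as $(k,*,*)$. The total measure is thus at most

$$C\sum_k\langle k\rangle^3(\upsilon\langle k\rangle^{-\tau})^{1/m_0}\le C\upsilon^{1/m_0}.\qquad∎$$

### 5.3 Proof of Theorem 1.2

We may assume that $\bar s$ is large. Let $\varepsilon=\sqrt{|\xi|}$. Choose $\upsilon=\upsilon(\varepsilon)$ tending to $0$ with $\varepsilon$, so slowly that $\varepsilon\le\min\{\upsilon,\varepsilon_*(\upsilon)\}$. Put $\zeta_a=\max\{\xi_a/\varepsilon^2,\upsilon\}$. Then

$$\|\varepsilon U^\zeta-U^\xi\|_{H^{\bar s}}\le C\varepsilon\sqrt\upsilon,$$

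so raising the smallest amplitudes in this way only contributes to $\breve r$.

Let $\mathcal G_\xi=\mathcal G$. Item 1 follows from Theorem 5.3. Fix $\kappa\in\mathcal G_\xi$ and write $\mathbf u_\infty=(U,\omega)$.

**Return to physical time.** The function $\varepsilon U(\omega\mathsf t-\vec\jmath x)$ solves $\partial_{\mathsf t}u=\mathcal Y(u)$. It therefore solves (1.1) in the time $t$ defined by $dt/d\mathsf t=\rho(\omega\mathsf t)$, where $\rho(\varphi)$ is the value of $\rho$ on the wave.

The function $\rho(\varphi)=1+O(\varepsilon^2)$ is even and invariant under translations along $\vec\jmath$. Let $\bar\rho$ be its mean, and put

$$q=\partial_\omega^{-1}\rho,\qquad\tilde\omega=\omega/\bar\rho,\qquad\Theta(\varphi)=\varphi+\tilde\omega\,q(\varphi).$$

By (3.4), $\|q\|_{C^{\bar s+1}}\le C\upsilon^{-1}\varepsilon^2\le C\varepsilon$. Thus $\Theta$ is an odd diffeomorphism of $\mathbb T^\nu$ that commutes with translations along $\vec\jmath$. Since $t=\bar\rho\,\mathsf t+q(\omega\mathsf t)$, we have $\Theta(\omega\mathsf t)=\tilde\omega t$.

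The solution is therefore $u=\breve u(\tilde\omega t-\vec\jmath x)$, with $\breve u=\varepsilon U\circ\Theta^{-1}$. It is reversible and $\tilde\omega$ is Diophantine. With $C$ independent of $\upsilon$,

$$|\tilde\omega-\vec\Omega|\le C\sqrt\varepsilon,\qquad\|\breve u-U^\xi\|_{H^{\bar s}}\le C\varepsilon(\sqrt\varepsilon+\sqrt\upsilon).$$

**Linear stability.** Write $h=W(\omega\mathsf t)\sum_\iota z_\iota$, where $z_\iota\in E_\iota$ is evaluated at $\varphi=\omega\mathsf t$. By Theorem 5.1, the equation $\partial_{\mathsf t}h=d\mathcal Y(u)h$ becomes

$$\partial_{\mathsf t}z_\iota=-iN_\iota z_\iota.$$

For normal modes $N_\iota$ is a real number. For real $h$ we have $z_{(-j,-1)}=\overline{z_{(j,1)}}$.

It remains to examine the tangential block. Since $\mathcal F(\mathbf u_\infty)=0$, the operator $\mathcal L$ annihilates the $\nu+2$ independent traveling waves

$$\partial_{\varphi_1}U,\ \dots,\ \partial_{\varphi_\nu}U,\ (0,1),\ (1,0).$$

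Their images under $W^{-1}$ are annihilated by $\mathcal D$. These images lie in $E_{\mathbf 0}$, because $L_{(\ell,\iota,*)}$ is invertible for all other components. The first $\nu+1$ of them are odd, so they span $E^-$. Thus $N_{\mathbf 0}E^-=0$. Since $\mathcal D$ is odd, we also have $iN_{\mathbf 0}E^+\subset E^-$.

Passing to $\mathcal E^s/\mathcal T_t$ means dividing by these $\nu+2$ vectors. What remains of $E_{\mathbf 0}$ is $\nu$ real coordinates $y$, and they satisfy $\dot y=0$.

Finally, substitution shows that the solutions of the linearization of (1.1) are exactly the functions $h+c\,\partial_tu$, with $h$ as above and $\partial_{\mathsf t}c=-d\rho(u)[h]$. Since $\partial_tu\in\mathcal T_t$, the two linearized flows agree on the quotient. This is Definition 1.1. ∎

## 6 The linearized operator

Let $\mathcal M$ be the Fourier multiplier that sends a pair $(z_+,z_-)$ to $\sum z_{\sigma,j}\mathbf e_{j,\sigma}$. Its rows lie in $\Psi^{-1/4}$ and $\Psi^{1/4}$, and its determinant is $2i$. Hence the columns of $\mathcal M^{-1}$ lie in $\Psi^{1/4}$ and $\Psi^{-1/4}$.

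Passing to the coordinates $z=\mathcal M^{-1}h$ turns $H^{s+1/4}\times H^{s-1/4}$ into $H^s\times H^s$. It costs at most one derivative in the norms $\|\cdot\|_{p,\lambda}$. It also turns $-d\mathcal Y(0)$ into $i\Lambda$, where

$$\Lambda=\operatorname{diag}(\Lambda_+,\Lambda_-),\qquad\Lambda_\sigma-\sigma\sqrt\kappa\langle D\rangle^{3/2}\in\Psi^0.$$

**Proposition 6.1 (Reduction up to smoothing operators).** *Let $\mathsf M\in\mathbb N$. In the coordinates $z$ there are an even operator $W_1$ with $W_1^{\pm1}\in\mathscr O^0\cap(1+\delta\mathscr O^1)$, a normal form $\mathcal D_0$ and an odd operator $R_0\in\delta\mathscr O^{-\mathsf M}$ such that*

$$W_1^{-1}\mathcal LW_1=\mathcal D_0+R_0\quad\text{whenever (3.4) holds.}$$

The proof occupies this section. We write $\equiv$ for equality modulo $\delta\mathscr O^{-\infty}$.

### 6.1 The good unknown

Let $(\eta,\psi)=\varepsilon U$, $G=G(\eta)$ and

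$$B=\frac{G\psi+\eta_x\psi_x}{1+\eta_x^2},\qquad V=\psi_x-B\eta_x,\qquad\tilde V=V-\gamma\eta,\qquad c=(1+\eta_x^2)^{-3/2}.$$

By Lemma 3.6, $G\equiv G(0)$, and $B$, $\tilde V$, $c-1$, $\rho-1$ lie in $\delta\mathscr C$. The classical shape derivative formula [L] is

$$dG(\eta)[\hat\eta]\psi=-G(B\hat\eta)-\partial_x(V\hat\eta).\tag{6.1}$$

Put $\hat\psi=B\hat\eta+\hat\phi$. Up to a constant in the second component, the differential of the right side of (1.1) is then

$$
\Big(G\hat\phi-\partial_x(\tilde V\hat\eta),\ \ (\kappa\partial_xc\partial_x-g-B\tilde V_x)\hat\eta-\tilde V\hat\psi_x+(B+\gamma\partial_x^{-1})G\hat\phi\Big).
$$

The term containing $d\rho$ and the corrections due to $\Pi$ have a factor $\langle\cdot\rangle_x$, so they are smoothing. They are $O(\delta)$, except for the one that replaces $g$ by $g\Pi$. With $\mathcal Z=\begin{pmatrix}1&0\\B&1\end{pmatrix}$ we obtain

$$
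\mathcal Z^{-1}\mathcal L\mathcal Z\equiv\partial_\omega+\rho\begin{pmatrix}\partial_x\tilde V&-G(0)\\ g\Pi+a_0-\kappa\partial_xc\partial_x&\tilde V\partial_x-\gamma\partial_x^{-1}G(0)\end{pmatrix},\tag{6.2}
$$

where $a_0=\tilde VB_x+\rho^{-1}\partial_\omega B\in\delta\mathscr C$.

### 6.2 Reduction of the highest order

Let $J=\rho^{-2/3}\sqrt{1+\eta_x^2}$, so that $\langle J\rangle_x=1$ and $c=\rho^{-2}J^{-3}$. Put

$$\beta_1=\partial_x^{-1}(J-1),\qquad b_0=\big\langle(\partial_\omega\beta_1+\rho\tilde VJ)J\big\rangle_x,\qquad\beta=\beta_1-\partial_\omega^{-1}b_0 .$$

The function $\beta\in\delta\mathscr C$ is real and odd in $(\varphi,x)$. The variable $x+\beta$ is a normalized arclength.

The operators $\mathcal B_\theta f=f(x+\theta\beta)$ form the flow of $X_\theta=\beta(1+\theta\beta_x)^{-1}\partial_x$. So Lemma 3.5 applies to $\mathcal B=\mathcal B_1$, and $\mathcal B^{-1}$ preserves $\delta\mathscr C$ by Lemma 3.3(3). Moreover

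$$\partial_x\mathcal B=J\mathcal B\partial_x,\qquad\mathcal B^{-1}H\mathcal B-H=\int_0^1\mathcal B_\theta^{-1}[H,X_\theta]\mathcal B_\theta\,d\theta\equiv0 .$$

Since $G(0)-DH\in\mathscr O^{-\infty}$, it follows that

$$\mathcal B^{-1}J^{-1}G(0)\mathcal B\equiv G(0),\qquad\mathcal B^{-1}\partial_x^{-1}G(0)\mathcal B\equiv\partial_x^{-1}G(0).$$

With $\tilde J=\mathcal B^{-1}J$, we also have

$$\mathcal B^{-1}\rho^2\partial_xc\,\partial_xJ\mathcal B=\tilde J\partial_x\tilde J^{-2}\partial_x\tilde J\in\partial_x^2+\delta\mathscr C,$$

because the first order terms cancel.

Now conjugate (6.2) by $\operatorname{diag}(\rho J\mathcal B,\mathcal B)$. By these formulas the result is

$$\partial_\omega-d\mathcal Y(0)+v\partial_x+P,\qquad v=\mathcal B^{-1}(\partial_\omega\beta+\rho\tilde VJ),$$

where $P\in\delta\Psi^0$ and $P_{12}\equiv0$.

A change of variable gives $\langle v\rangle_x=b_0-\partial_\omega\partial_\omega^{-1}b_0$. Under (3.4) this equals the mean $\mathsf m$ of $b_0$. For the other parameters we redefine the $x$-average of $v$ to be $\mathsf m$.

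Both changes of variables are even and lower triangular. Hence, in the coordinates $z$, they and their inverses lie in $\mathscr O^0\cap(1+\delta\mathscr O^1)$. In these coordinates the operator has become, with a new $P$,

$$\partial_\omega+i\Lambda+v\partial_x+P,\qquad P\in\delta\Psi^0,\qquad v\in\delta\mathscr C\text{ real},\qquad\langle v\rangle_x=\mathsf m.\tag{6.3}$$

### 6.3 Reduction of the lower orders

We conjugate repeatedly by flows $e^X$ given by Lemma 3.5. Let $\mathcal A^{(0)}$ be the current operator, and put $\mathcal A^{(n+1)}=[\mathcal A^{(n)},X]$. Taylor's formula reads

$$
e^{-X}\mathcal A^{(0)}e^X=\sum_{i\le n}\frac{\mathcal A^{(i)}}{i!}+\int_0^1\frac{(1-\theta)^n}{n!}\,e^{-\theta X}\mathcal A^{(n+1)}e^{\theta X}\,d\theta.\tag{6.4}
$$

In all cases below, a bracket with $X$ lowers the order by at least $1/2$. The integral then has arbitrarily negative order for large $n$. So we remain within the classes $\Psi^r$ and can compute from the sum.

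**Off-diagonal terms.** Suppose that the off-diagonal entries in (6.3) are

$$P_{\sigma,-\sigma}\in a_\sigma\langle D\rangle^r+\delta\Psi^{r-1/2},\qquad r\le0.$$

Take $X$ off-diagonal, with

$$X_{\sigma,-\sigma}=\frac{i\sigma}{2\sqrt\kappa}\,a_\sigma\langle D\rangle^{r-3/2}.$$

The leading term of $[i\Lambda,X]_{\sigma,-\sigma}$ is $-a_\sigma\langle D\rangle^r$. All other new terms lie in $\delta\Psi^{r-1/2}$. So the form (6.3) is preserved, and the off-diagonal order drops by $1/2$.

After finitely many steps the off-diagonal part lies in $\delta\mathscr O^{-\mathsf M}$. It stays there under all further conjugations, and we set it aside.

**Diagonal terms.** Suppose that the diagonal entry with sign $\sigma$ lies in

$$\partial_\omega+i\Lambda_\sigma+Z+a\langle D\rangle^r+\delta\Psi^{r-1/2},$$

where $Z\in\mathsf m\partial_x+\delta\Psi^{1/2}$ has constant coefficients. Initially $r=1$, $Z=\mathsf m\partial_x$ and $a=i(v-\mathsf m)H$. Take

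$$
X=-\frac{2\sigma}{3\sqrt\kappa}(\partial_x^{-1}a)H\langle D\rangle^{r-1/2}-(\partial_\omega^{-1}\langle a\rangle_x)\langle D\rangle^r,
$$

where $\partial_x^{-1}$ annihilates the $x$-average. For $r=1$ we have $\langle a\rangle_x=0$, so in all cases $X\in\delta\Psi^{1/2}$.

By (3.5), the bracket of $i\Lambda_\sigma$ with the first term of $X$ has leading part $-(a-\langle a\rangle_x)\langle D\rangle^r$. The second term of $X$ commutes with $i\Lambda_\sigma+Z$. Hence, by (6.4), the new coefficient of order $r$ is

$$\langle a\rangle_x-\partial_\omega\partial_\omega^{-1}\langle a\rangle_x,$$

and all other new terms lie in $\delta\Psi^{r-1/2}$. Under (3.4) this coefficient is the mean of $a$. We replace it by that mean for all parameters and add the resulting term to $Z$. This lowers $r$ by $1/2$.

We must check that Lemma 3.5 applies. This is clear for $r\le0$. For $r=1$ and $r=1/2$ it suffices that $a$ be imaginary, which is true for $r=1$. The operator (6.3) has no further term of order $1/2$, and neither has $[i\Lambda_\sigma,X]$, by (3.5). So after the first step, the coefficient of order $1/2$ is the sum of the leading coefficients of

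$$\partial_\omega X,\qquad[v\partial_x,X],\qquad\tfrac12[[i\Lambda_\sigma,X],X].$$

By (3.5), a bracket of operators with imaginary leading coefficients has an imaginary leading coefficient. Hence $a$ is imaginary also for $r=1/2$.

**Conclusion.** Each generator arises from an odd operator by multiplying its entries by an imaginary factor that changes sign when all indices are negated. So the generators are even, and the operator stays odd. In particular the symbol of $Z$ is imaginary.

We stop when $r\le-\mathsf M$ and put $\mathcal D_0=\partial_\omega+i\Lambda+Z$. This is a normal form. Indeed (5.1) is clear for the normal modes. On $E_{\mathbf 0}$ it holds because $\Lambda_{\sigma\bar\jmath_a,\sigma}-\sigma\omega_a=O(\delta)$. Proposition 6.1 is proved. ∎

## 7 Diagonalization and invertibility of $\mathcal L$

We prove Theorem 5.1, working in the coordinates $z$. Fix

$$p=\bar s+\tau_1+2p_0+4,\qquad b=p+\tau_1+1,\qquad\mathsf M=b+\nu+1+m.$$

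None of these numbers depends on $S$ or $\upsilon$.

In the decomposition of Section 2.3, a momentum preserving operator has blocks $R_{(k,\iota,\iota')}:E_{\iota'}\to E_\iota$. They vanish unless $j_\iota-j_{\iota'}=\pi_k$. Put

$$
[\![R]\!]_q=\sum_k\langle k\rangle^q\sup_{\ell,\iota,\iota'}\frac{w(\ell+k,j_\iota)}{w(\ell,j_{\iota'})}\,\|R_{(k,\iota,\iota')}\|_{C^m}.
$$

For given $k$ and $\iota'$ at most two indices $\iota$ occur, and the quotients of weights multiply under composition. Therefore

$$[\![RR']\!]_q\le C\big([\![R]\!]_q[\![R']\!]_0+[\![R]\!]_0[\![R']\!]_q\big),\qquad\|Rf\|_{q,\lambda}\le C[\![R]\!]_q\|f\|_{q,\lambda}.\tag{7.1}$$

The supremum over $\ell$ of the quotient is at least $1$. So $[\![R]\!]_q$ also controls the norm of $R(\varphi)$ on $H^s\times H^s$ for $|s|\le q$.

A matrix entry is bounded by the operator norm. Applying this to the derivatives of $R_0$ of order at most $\mathsf M$, acting on $\mathcal H^0$, gives $[\![R_0]\!]_b=O(\delta)$. Regrouping the tangential modes changes the indices only by bounded amounts.

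### 7.1 The KAM iteration

For a normal form, put

$$L_\alpha^\dagger=s_\alpha^{-1}\,\mathsf g_k(d_\alpha)\operatorname{adj}(L_\alpha/s_\alpha),$$

where $\operatorname{adj}$ denotes the adjugate. By (3.3) and (5.2),

$$\|L_\alpha^\dagger\|_{C^m}\le C\langle k\rangle^{\tau_1},\qquad L_\alpha^\dagger=L_\alpha^{-1}\ \text{ if }\ |d_\alpha|\ge\tfrac12\upsilon\langle k\rangle^{-\tau}.\tag{7.2}$$

Suppose that $\mathcal D_n$ and $R_n$ are given. The only blocks of $R_n$ with non-admissible index are those with index $(0,\iota,\iota)$. Call their sum $[R_n]$. Let $R_n^>$ be the part of $R_n$ with $\langle k\rangle>2^n$.

Define $X_n$ by $(X_n)_\alpha=iL_\alpha^\dagger(R_n)_\alpha$ for admissible $\alpha$ with $\langle k\rangle\le2^n$, the other blocks being zero. Here $L_\alpha$ is formed from $\mathcal D_n$. Put

$$\mathcal D_{n+1}=\mathcal D_n+[R_n],\qquad R_{n+1}=(1+X_n)^{-1}\big(R_n^>+R_nX_n-X_n[R_n]\big).$$

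The map $L\mapsto L^\dagger$ is odd and commutes with changes of basis. So $X_n$ is even, and $\mathcal D_{n+1}$ and $R_{n+1}$ are odd.

If all the $L_\alpha^\dagger$ used are true inverses, then $[\mathcal D_n,X_n]+R_n=[R_n]+R_n^>$. In that case

$$(\mathcal D_n+R_n)(1+X_n)=(1+X_n)(\mathcal D_{n+1}+R_{n+1}).\tag{7.3}$$

Let $\epsilon_n=[\![R_n]\!]_0$ and $\epsilon_n'=[\![R_n]\!]_b$. By (7.2), $[\![X_n]\!]_q\le C2^{\tau_1n}[\![R_n]\!]_q$. As long as $2^{\tau_1n}\epsilon_n$ is small, (7.1) gives

$$\epsilon_{n+1}\le2^{-bn}\epsilon_n'+C2^{\tau_1n}\epsilon_n^2,\qquad\epsilon'_{n+1}\le\epsilon_n'\big(1+C2^{\tau_1n}\epsilon_n\big).$$

Since $b>\tau_1$ and $\epsilon_0'=O(\delta)$, induction yields, for $\delta$ small,

$$\epsilon_n'\le2\epsilon_0',\qquad\epsilon_n\le4\epsilon_0'\,2^{-b(n-1)}.$$

In particular the $\mathcal D_n$ satisfy (5.1) uniformly. They converge to a normal form $\mathcal D$, and

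$$|d_\alpha(\mathcal D_n)-d_\alpha(\mathcal D)|\le C\delta2^{-bn}.$$

Since $b\ge\tau$, it follows that on $\mathcal G(\mathbf u)$ every $L_\alpha^\dagger$ used is a true inverse.

Moreover $[\![X_n]\!]_p\le C2^{(p+\tau_1)n}\epsilon_n\le C\delta2^{-n}$. Hence $\Phi=\lim(1+X_0)\cdots(1+X_n)$ exists, and $[\![\Phi^{\pm1}-1]\!]_p\le C\delta$.

Put $W=W_1\Phi$. Passing to the limit in (7.3), block by block, gives $\mathcal LW=W\mathcal D$ on $\mathcal G(\mathbf u)$. Lemma 3.3 and (7.1) give item 1 of Theorem 5.1, and also

$$\|(W^{\pm1}-1)f\|_{q,\lambda}\le C\delta\|f\|_{q+p_0,\lambda}\qquad\text{for integers }0\le q\le p-p_0.\tag{7.4}$$

### 7.2 The right inverse

On traveling waves, $\mathcal D$ acts on the component $(\ell,\iota)$ as $iL_{(\ell,\iota,*)}$. This triple is admissible unless $(\ell,\iota)=(0,\mathbf 0)$. Let $\mathcal D^\dagger$ act as $-iL^\dagger_{(\ell,\iota,*)}$ on the admissible components, and as zero on the component $(0,\mathbf 0)$.

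By (7.4), the $(0,\mathbf 0)$-components of $W^{-1}\partial_{\varphi_a}U$ and $W^{-1}(0,1)$ are $O(\delta)$-close to the basis $\partial_{\varphi_a}U^\zeta$, $(0,1)$ of $E^-$. They are odd, so they too form a basis of $E^-$.

Let $f=\Pi f$ be an odd traveling wave. Then there is a unique $(\hat\omega,\hat c)\in\mathbb R^\nu\times\mathbb R$ such that

$$\tilde f=W^{-1}\big(f-\hat\omega\cdot\partial_\varphi U-\hat c\,(0,1)\big)$$

has zero $(0,\mathbf 0)$-component. Define

$$Tf=\big(\Pi W\mathcal D^\dagger\tilde f,\ \hat\omega\big).$$

Its first component is even. On $\mathcal G(\mathbf u)$ we have

$$\mathcal LW\mathcal D^\dagger\tilde f=W\tilde f=f-\hat\omega\cdot\partial_\varphi U-\hat c\,(0,1).$$

Applying $\Pi$, which commutes with $\mathcal L$, gives $d\mathcal F(\mathbf u)Tf=f$.

By (7.2) and (7.4), $T$ loses at most $2p_0+\tau_1+2$ derivatives, the changes of coordinates included. Finally take $\mu\ge p+2$ large enough for the finitely many controlled quantities used above. Theorem 5.1 is proved. ∎

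## 8 Proof of Theorem 5.2

In this section constants may depend on $\upsilon$ and $\delta$. Suppose that $\|\mathbf u-\mathbf u_0\|_{\mu'}\le\delta/2$, and put

$$A=1+\|\mathbf u-\mathbf u_0\|_{\mu'+S},\qquad\lambda=\frac\delta{2A}.\tag{8.1}$$

Then $\|\mathbf u-\mathbf u_0\|_{\mu',\lambda}\le\delta$, however large $A$ is.

Let $Q(\mathbf u,\mathbf h)=\mathcal F(\mathbf u+\mathbf h)-\mathcal F(\mathbf u)-d\mathcal F(\mathbf u)\mathbf h$. For $\|\mathbf h\|_{\mu'}\le1$ and $\varepsilon$ small, Lemma 3.6 and Cauchy's estimates give

$$
\begin{gathered}
\|\mathcal F(\mathbf u_0)\|_\mu\le C\varepsilon,\qquad\|\mathcal F(\mathbf u)\|_{\mu,\lambda}\le C,\\
\|d\mathcal F(\mathbf u)\mathbf h\|_\mu\le C\|\mathbf h\|_{\mu'},\qquad\|Q(\mathbf u,\mathbf h)\|_\mu\le C\|\mathbf h\|_{\mu'}^2 .
\end{gathered}\tag{8.2}
$$

**The scheme.** Let $K_0=\varepsilon^{-1/(6\mu')}$ and $K_{n+1}=K_n^{3/2}$. Let $\mathsf P_n$ truncate the first component of a pair $(h,\hat\omega)$ to the modes $\langle k\rangle\le K_n$. Start from $f_0=\mathcal F(\mathbf u_0)$. Given $\mathbf u_n$ and $f_n$, let $T_n$ be the map of Theorem 5.1 at $\mathbf u_n$, and put

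$$
\begin{gathered}
\mathbf h_n=-\mathsf P_nT_nf_n,\qquad\mathbf u_{n+1}=\mathbf u_n+\mathbf h_n,\\
f_{n+1}'=d\mathcal F(\mathbf u_n)(1-\mathsf P_n)T_nf_n+Q(\mathbf u_n,\mathbf h_n).
\end{gathered}
$$

For each $k$, compare the $k$-th Fourier coefficients of $f'_{n+1}$ and of $\mathcal F(\mathbf u_{n+1})$. Let the $k$-th coefficient of $f_{n+1}$ be the one with smaller $C^m$ norm, the first in case of a tie.

Then $f_{n+1}$ is odd, has zero average in $x$, and is defined for all $\kappa$. Each of its norms is bounded by the corresponding norm of either candidate. By Theorem 5.1(3) and induction, the two candidates coincide on $\mathcal G(\mathbf u_0)\cap\dots\cap\mathcal G(\mathbf u_n)$. So $f_{n+1}=\mathcal F(\mathbf u_{n+1})$ on that set.

**Convergence.** Let $A_n,\lambda_n$ be given by (8.1) at $\mathbf u_n$. We prove by induction that

$$\|f_n\|_\mu\le K_n^{-5\mu'},\qquad A_n\le K_n^{3\mu'}.\tag{8.3}$$

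For $n=0$ this follows from (8.2). Assume it up to $n$. Theorem 5.1(2) with $\lambda=0$ gives

$$\|\mathbf h_n\|_{\mu'}\le CK_n^{\mu'}\|f_n\|_\mu\le CK_n^{-4\mu'}.\tag{8.4}$$

These bounds sum to $O(\varepsilon^{2/3})$, so $\|\mathbf u_{n+1}-\mathbf u_0\|_{\mu'}\le\delta/2$.

Next, $\|f_n\|_{\mu,\lambda_n}\le\|\mathcal F(\mathbf u_n)\|_{\mu,\lambda_n}\le C$. So Theorem 5.1(2) with $\lambda=\lambda_n$ gives the high norm bound

$$\|T_nf_n\|_S\le C/\lambda_n\le CA_n.$$

Therefore

$$
A_{n+1}\le CK_n^{\mu'}A_n\le CK_n^{4\mu'},\qquad
\|f_{n+1}\|_\mu\le\|f'_{n+1}\|_\mu\le CK_n^{\mu'-S}A_n+CK_n^{-8\mu'}\le CK_n^{-8\mu'} .
$$

Since $4<\frac32\cdot3$ and $8>\frac32\cdot5$, this proves (8.3) at $n+1$ for $\varepsilon$ small.

By (8.4) the sequence converges, and

$$\|\mathbf u_\infty-\mathbf u_n\|_{\mu'}\le C\varepsilon^{\frac23(3/2)^n}\le\varepsilon^{\frac12(3/2)^n}.$$

On $\mathcal G$ we have $\mathcal F(\mathbf u_\infty)=\lim f_n=0$. This proves Theorem 5.2 and completes the proof of Theorem 1.2. ∎
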